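# Efficiency equals tightness for every automorphism of a handlebody

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho proved that a representative of an irreducible handlebody mapping class has minimal growth rate if and only if it is tight. We remove the irreducibility hypothesis, and identify the minimal growth rate with the growth rate of the area of meridians. We deduce that its logarithm is the least topological entropy of any smooth inward representative. For irreducible classes we show that tightness need only be tested on one explicit iterate, so the minimal growth rate is computable. Finally, we characterize equality in Carvalho's bound by the boundary dilatation.

## 1. Introduction

Let $H$ be a handlebody of genus $g\ge2$, let $S=\partial H$, and let $f$ be an orientation-preserving diffeomorphism of $H$.

A *meridian* is an essential simple closed curve in $S$ that bounds a disc in $H$. A *system* is a nonempty finite family $E$ of disjoint meridians. It is *complete* if the discs it bounds cut $H$ into balls. A complete system decomposes $H$ into 0-handles and 1-handles $D^2\times I$, and has a dual spine $\Gamma$. The 1-handles and the edges of $\Gamma$ are indexed by $E$. The discs $D^2\times\{t\}$ are *dual discs*, and the arcs $\{x\}\times I$ are *fibres*.

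An *inward representative* of $f$ is a $C^\infty$ embedding $h:H\to\operatorname{int}H$ isotopic through embeddings to $f^{-1}$. It is *admissible* for $E$ if:

- it maps 0-handles into the interiors of 0-handles;
- the preimage of each 1-handle is a union of slabs $D^2\times[a,b]$ of 1-handles, each sent along the full length of that handle by a product map.

The *incidence matrix* $M$ records the number $M_{ee'}$ of slabs of handle $e'$ sent into handle $e$. Its spectral radius $\lambda=\operatorname{sp}(M)$ is the *growth rate*. The least growth rate, over all $E$ and $h$, is $\lambda_{\min}(f)$. A representative attaining it is *efficient*. This is Oertel's construction [O] seen from the inner handlebody: in the notation of [C2], our $H$ is $H_0$ and our $h$ is $f^{-1}|H_0$.

### Previous results

The class of $f$ is *irreducible* if $f|S$ is pseudo-Anosov and there is no closed reducing surface. Such a surface is the nonempty interior boundary of a nontrivial $f$-invariant compression body in $H$ with exterior boundary $S$.

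For irreducible classes, Oertel [O] constructed a pair of invariant measured laminations from an admissible representative with irreducible incidence matrix. Carvalho [C1] called the pair *tight* if discs in the leaves of the 2-dimensional lamination minimize intersection with the 1-dimensional one. He proved that tight implies efficient, and proved the converse in genus two. In [C2] he proved the converse for all irreducible classes. For those classes he deduced that $\lambda_{\min}(f^n)=\lambda_{\min}(f)^n$, and that $\lambda_{\min}(f)$ is at most the dilatation of $f|S$. I know of no later improvement of these results.

### New results

Let $E$ be complete, and give the edges of $\Gamma$ weights $w\in[0,\infty)^E$. For a loop $c$ in $S$ that is null-homotopic in $H$, let $\operatorname{Area}_w(c)$ be the least weighted number of points in which a singular disc bounded by $c$ meets $\Gamma$. We omit $w$ when all weights are 1. Put
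$$a_n(E)=\max_{e\in E}\operatorname{Area}(f^ne),\qquad \rho(f)=\lim_{n\to\infty}a_n(E)^{1/n}.$$
The limit exists and is independent of $E$ (§2).

An index $e$ *leads to* $e'$ if $(M^n)_{ee'}>0$ for some $n\ge0$. A *stratum* is a maximal set of indices that lead to one another.

**Definition.** An admissible representative with growth rate $\lambda$ is *tight* if there are a stratum $B$ and weights $w\ge0$, positive on $B$, such that
$$\operatorname{Area}_w(f^ne)=(M^nw)_e=\lambda^nw_e\qquad(e\in B,\ n\ge0).\tag{1}$$

The first equality says that the dual discs of $B$ meet every $h^n(\Gamma)$ with least possible weight, even among singular discs. If $M$ is irreducible, then $B=E$ and $w$ is the Perron–Frobenius vector. In the setting of [C2] this is Carvalho's condition (Remark 7).

**Theorem A.** *For every $f$:*

1. *$\lambda_{\min}(f)=\rho(f)$, and the minimum is attained on a system without parallel curves.*
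2. *An admissible representative is efficient if and only if it is tight. In particular, every mapping class has a tight representative.*

Hence $\lambda_{\min}(f^n)=\lambda_{\min}(f)^n$ for every $f$ and every $n\ge1$, and $\rho(f)$ is an algebraic integer of degree at most $3g-3$.

The next three theorems go beyond [C2] even for irreducible classes. Write $\operatorname{ent}$ for topological entropy.

**Theorem B.** *For every $f$, the minimum of $\operatorname{ent}(h)$ over all inward representatives, admissible or not, exists and equals $\log\lambda_{\min}(f)$. Moreover, every orientation-preserving diffeomorphism of $S$ that extends over $H$ has a smooth extension with the same entropy.*

**Theorem C.** *Let $f$ be irreducible, and let $h$ be admissible for $E$ with growth rate $\lambda$. Put $k=\max\{|E|,3g-3\}$ and fix one integer $n\ge k(2\lambda)^{k^2+1}$. Then $h$ is efficient if and only if $a_n(E)\ge\lambda^n$. In particular, if $M$ is irreducible with Perron–Frobenius vector $w$, then (1) for this one $n$ implies (1) for all $n$. There is an algorithm computing $\lambda_{\min}(f)$ for irreducible $f$.*

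**Theorem D.** *Suppose $f|S$ is pseudo-Anosov with dilatation $\lambda_\partial$. Let $\mu=\lim_n\max_x|f_*^{-n}(x)|^{1/n}$, where $x$ runs over a basis of $\pi_1H$. Then*
$$\mu\le\lambda_{\min}(f)\le\lambda_\partial,$$
*and $\lambda_{\min}(f)=\lambda_\partial$ if and only if $\mu=\lambda_\partial$. In genus two one always has $\lambda_{\min}(f)<\lambda_\partial$.*

The proofs do not assume the main theorem of [C2], but they use several earlier ideas. Minimizing a Perron–Frobenius eigenvalue goes back to Bestvina and Handel [BH]. Enlarging a disc system until it stabilizes comes from [O, C2]. Lemmas 1 and 2 are combinatorial forms of least-area arguments of Meeks and Yau [MY], and Lemma 3 adapts Carvalho's incidence moves. The main new step is in §4, where we deform a discounted sum of spines until a second least-weight disc appears.

## 2. Invariant systems

In §§2–5 we allow $H$ to be a finite nonempty disjoint union of handlebodies of positive genus, whose components $f$ may permute. This is needed for an induction.

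Let $\mathcal K$ be the set of free homotopy classes of unoriented loops in $S$ that are null-homotopic in $H$. For a system $E$ and $a\in\mathbb N^E$, write $c\prec a$ if $c$ is represented by a product of conjugates of curves of $E$ and their inverses, with each $e$ used at most $a_e$ times. Such expressions can be substituted into one another and transported by $f$.

The system $E$ is complete exactly when every $c\in\mathcal K$ has such an expression. In that case $H\setminus\Gamma$ deformation retracts to $S$, taking a small circle around the edge $e$ to the curve $e$. Therefore
$$\operatorname{Area}_w(c)=\min\{a\cdot w: c\prec a\}.$$
Substitution gives $\operatorname{Area}(f^nc)\le a_n(E)\operatorname{Area}(c)$. So $a_n(E)$ is submultiplicative, the limit $\rho=\rho(f)\ge1$ exists, and
$$a_n(E)\ge\rho^n.\tag{2}$$
The area functions of two complete systems agree up to a bounded factor, so $\rho$ is independent of $E$.

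An *invariant system* is a pair $(E,M)$, where $E$ is a system, not necessarily complete, and $M$ is a nonnegative integer matrix whose rows satisfy $f(e)\prec M_e$. An admissible $h$ gives a complete invariant system: the part of a dual disc outside $h(H)$ is a planar surface in the product $H\setminus\operatorname{int}h(H)$, and it supplies the required expression. For every complete invariant system,
$$\rho\le\operatorname{sp}(M).\tag{3}$$

A set of indices is *closed* if it leads to nothing outside itself. A nonempty closed subset of an invariant system is an invariant system. Every invariant system has a closed stratum. Its matrix is irreducible, since no row is zero.

We use two elementary facts about nonnegative integer matrices.

**(M1)** If $v>0$ and $Mv\le tv$, then $\operatorname{sp}(M)\le t$. The inequality is strict if every index leads to an index $e$ with $(Mv)_e<tv_e$. Indeed, in that case $M^nv<t^nv$ in every coordinate for large $n$.

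**(M2)** If $M$ is irreducible, of size $k$ and spectral radius $\lambda$, the entries of its Perron–Frobenius vector have ratios at most $\lambda^{k-1}$. So the row sums of $M^n$ are at most $\lambda^{n+k-1}$. Consequently, matrices of bounded size have only finitely many spectral radii in any bounded interval.

For any $M$, take $u=(t-M)^{-1}\mathbf 1>0$ with $t$ slightly greater than $\operatorname{sp}(M)$. Then $Mu\le tu$, and (M1) and (M2) give
$$M'u\le Mu\ \Longrightarrow\ \operatorname{sp}(M')\le\operatorname{sp}(M).\tag{4}$$
This also holds when $M'$ is indexed by a subset and the vectors are restricted to it. Thus parallel curves can be removed from an invariant system without raising the spectral radius: replace each curve by a fixed member of its parallel class of least $u$-weight. Systems without parallel curves have bounded size. Hence there is a least spectral radius among all invariant systems.

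## 3. Discs of least weight

A *weighted graph* $X$ is a finite tame graph in $\operatorname{int}H$ with nonnegative weights on its edges. Discs are transverse to $X$, and are properly embedded unless called singular. The *weight* $|D|$ of a disc is its weighted number of crossings with $X$. Let $N_X(c)$ be the least weight of a singular disc bounded by $c\in\mathcal K$. A disc is *minimal* if $|D|=N_X(\partial D)$.

Every subset of $\mathbb N^k$ has finitely many minimal elements (Dickson's lemma). So, on a fixed graph, $N_X(c)$ is a minimum of finitely many linear functions of the weights. It is therefore continuous, concave and superadditive in the weights.

If $c$ is a product of conjugates of $d_1,\dots,d_l$, then $N_X(c)\le\sum N_X(d_i)$. Also $N_{(\Gamma,w)}=\operatorname{Area}_w$. By isotopy extension, every inward representative $h$ satisfies
$$N_{hX}(c)=N_X(fc).\tag{5}$$

**Lemma 1.** *Let $A$ be a possibly empty union of disjoint discs. If a simple closed curve $c\subset S$ bounds a singular disc $u$ missing $A$, then it bounds an embedded disc missing $A$ of weight at most $|u|$.*

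*Proof.* We follow the tower proof of Dehn's lemma [Hat, §3.1] in $H$ cut along $A$, keeping track of weight. Put $u$ in general position, so that it has no multiple points near its boundary or near $X$. Build the tower of double covers. At each stage, take a regular neighbourhood of the lifted disc so thin that it meets the preimage of $X$ in one short arc for each crossing of $u$.

The boundary of the top neighbourhood consists of spheres. The lift of $c$ divides one of them into two discs. Each short arc has two ends, so these discs have total weight at most $2|u|$. Choose the lighter one.

At each step down the tower, the projected disc has only double circles. By general position they miss the preimage of $X$. The cut-and-paste operations that remove them reglue or discard pieces of the disc, and never duplicate a piece. So the weight never increases. ∎

**Lemma 2.** *Let $A$ be a union of disjoint essential discs $A_j$. Suppose that, for each $j$, no disc disjoint from $A$ with boundary isotopic to $\partial A_j$ is lighter than $A_j$. Then every meridian disjoint from $\partial A$ bounds a minimal disc disjoint from $A$. In particular, each $A_j$ is minimal.*

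*Proof.* Start with an embedded minimal disc, given by Lemma 1, transverse to $A$. We remove its circles of intersection with $A$ one at a time. The disc may become singular, but the remaining circles stay embedded in $A$.

Let $\delta$ be an innermost subdisc of the domain, and let $\delta'\subset A_j$ be the disc with the same boundary. Push $(A_j\setminus\delta')\cup\delta$ to the side on which $\delta$ leaves $A_j$. The result is a singular disc missing $A$, with boundary parallel to $\partial A_j$. By Lemma 1 and the hypothesis, $|\delta'|\le|\delta|$. So replacing $\delta$ by a push-off of $\delta'$ removes the circle without increasing weight.

When no circles remain, apply Lemma 1. For the last assertion, take a meridian parallel to $\partial A_j$. ∎

The hypothesis of Lemma 2 certainly holds when all the $A_j$ are minimal. By induction, every system bounds disjoint minimal discs.

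Now let $h$ be an inward representative, and put $H'=h(H)$ and $Y=H\setminus\operatorname{int}H'\cong S\times I$. Call a disc *normal* if it is transverse to $\partial H'$ and meets $H'$ in essential discs of $H'$. These are its *pieces*.

**Lemma 3.** *Suppose $X\subset\operatorname{int}H'$ and every essential disc of $H'$ has positive weight. Let $A$ be a union of disjoint minimal normal discs, and let $D$ be an essential disc disjoint from $A$. Then there is a normal disc $D'$ disjoint from $A$ with $\partial D'=\partial D$ and $D'\cap X\subset D\cap X$.*

*Proof.* Each component of $P=A\cap Y$ meets $S$. Also $P$ is incompressible in $Y$. Indeed, a compressing disc has weight zero and could replace a subdisc of $A$ containing a piece, contradicting minimality.

Among discs $D'$ satisfying all the conclusions except normality, choose one meeting $\partial H'$ transversely in the fewest circles.

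No such circle is inessential in $\partial H'$. An innermost one would bound a disc in $\partial H'$ missing $A$, and surgery on that disc would reduce the number of circles.

The surface $D'\cap Y$ is incompressible in $Y$. Since $P$ is incompressible, a compressing disc could be made disjoint from $P$ by innermost disc exchanges. Surgery on it would again reduce the number of circles.

Suppose a component $R$ of $D'\cap Y$ misses $S$. An incompressible surface in $S\times I$ with nonempty boundary contained in one end is parallel into that end [W, Corollary 3.2]. Let $W$ be the product region between $R$ and $\partial H'$. It misses $A$, because each component of $P$ meets $S$ and misses $R$. Push $W$ into $H'$ by an isotopy supported away from $A\cup X$. This reduces the number of circles, a contradiction.

So $D'\cap Y$ is connected. The rest of $D'$ consists of discs in $H'$ with essential boundaries. ∎

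**Lemma 4.** *Let $E$ be complete and $w\ge0$. There is an admissible $h$ whose matrix satisfies $(Mw)_e=\operatorname{Area}_w(fe)$ for all $e\in E$, and for which $\operatorname{ent}(h)=\log\operatorname{sp}(M)$.*

*Proof.* The curves of $E$ bound disjoint discs that are minimal for $f^{-1}(\Gamma,w)$. Since $H$ is irreducible, an ambient isotopy takes them to dual discs. A further isotopy stretches thin neighbourhoods of them over the 1-handles.

After these isotopies, the image of $\Gamma$ has its vertices inside the 0-handles. It meets handle $e$ in fibres of total weight $\operatorname{Area}_w(fe)$. Precompose with a shrinking of $H$ into a thin neighbourhood of $\Gamma$ that takes the 0-handles near the vertices, and straighten the tubes around those fibres. This gives $h$.

As in the fitting construction of [SS], we may take $h$ to contract the 0-handles, and to act on each slab as a contraction of the disc times an affine expansion of the interval. An orbit entering a 0-handle then tends to a periodic sink. The full orbits that stay in the 1-handles form the subshift of finite type with matrix $M^T$. This gives the entropy. ∎

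By Lemma 4 and (4), every complete invariant system $(E,M)$ yields an admissible representative on $E$ with growth rate at most $\operatorname{sp}(M)$.

## 4. Lowering the spectral radius

**Proposition 5.** *Let $h$ be admissible for $E$ with matrix $M$, and let $Z$ be a closed stratum. Suppose $w>0$ and $\lambda>\rho$ satisfy*
$$(Mw)_z=\lambda w_z=\operatorname{Area}_w(fz)\quad(z\in Z),\qquad (Mw)_e<\lambda w_e\quad(e\notin Z).$$
*Then there is an invariant system $(F,M')$ with $F\supset Z$ and $\operatorname{sp}(M')<\lambda$.*

*Proof.* **Step 1: a path of weighted graphs.** Choose the spine $\Gamma$ to meet each 1-handle in one fibre and to lie so close to $S$ that it misses $h(H)$. To do this, push slightly inward a graph in $S$ made of one fibre on each 1-handle and one star on each 0-handle.

Give $\Gamma$ the weights $w$, and transport them to $\Gamma_j=h^j(\Gamma)$. The graph $\Gamma_j$ lies in $h^j(H)\setminus h^{j+1}(H)$, so these graphs are disjoint. Every dual disc of handle $e$ has $\Gamma_j$-weight $(M^jw)_e$.

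For $q\in(0,1)$, to be chosen below, define weighted graphs $X_r$ for $r\ge0$ by
$$X_s=(1-qs)\Gamma_0+\frac{qs}{\lambda}\Gamma_1\quad(0\le s\le1),\qquad X_{r+1}=(1-q)\Gamma_0+\frac q\lambda\,hX_r.$$
Sums and multiples refer to weights. The two formulas agree on $X_1$. Each $X_r$ is a convex combination of the graphs $\lambda^{-j}\Gamma_j$. Hence

> $(*)$ a dual disc of handle $e$ has $X_r$-weight at most $w_e$, with equality if $e\in Z$.

Write $N_r=N_{X_r}$, so that $N_0=\operatorname{Area}_w$. Superadditivity and (5) give
$$N_r\ge(1-q)N_0,\qquad N_{r+1}(c)\ge(1-q)N_0(c)+\frac q\lambda N_r(fc).\tag{6}$$
In particular, $N_r$ is positive on meridians.

We claim that $N_r(c)$ is nonincreasing in $r$. For an integer $j\ge0$ and $s\in[0,1]$,
$$X_{j+s}=O_j+(q/\lambda)^jh^jX_s,$$
where $O_j$ is independent of $s$ and misses $h^j(H)$. A singular disc can be homotoped, away from $O_j$, to meet $h^j(H)$ in images of dual discs, one for each of its crossings with $\Gamma_j$. So $(*)$ gives $N_{j+s}(c)\le N_j(c)$. A concave function on $[0,1]$ with its maximum at 0 is nonincreasing. This proves the claim.

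Since $\rho<\lambda$, there is $m$ such that $N_0(f^{m+1}z)<\lambda^{m+1}w_z$ for all $z\in Z$. As $q\to1$, the weights of $X_m$ tend to those of $\lambda^{-m}\Gamma_m$. We fix $q$ so close to 1 that
$$N_m(fz)<\lambda w_z\qquad(z\in Z).\tag{7}$$

**Step 2: a second minimal disc.** Write $|D|_r$ for weight with respect to $hX_r$. By (5), $D$ is minimal for this graph exactly when $|D|_r=N_r(f\partial D)$.

For a normal disc $D$, call the $h$-preimages $d_1,\dots,d_l$ of the boundaries of its pieces its *piece curves*. Then $f(\partial D)$ is a product of conjugates of the $d_i^{\pm1}$. So, for every $r$,
$$N_r(f\partial D)\le\sum_iN_r(d_i)\le|D|_r.\tag{8}$$

Let $A_0$ consist of one dual disc $D_z$ for each $z\in Z$. These discs are normal. By $(*)$, $|D_z|_r=\lambda w_z$ for every $r$. They are minimal at $r=0$ by hypothesis, and not at $r=m$ by (7). By continuity and monotonicity, there is a largest $r$ at which they are all minimal. Fix this $r<m$ and put $N=N_r$.

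For each $r'\in(r,r+1]$, Lemma 2 provides a disc disjoint from $A_0$, with boundary isotopic to some $z\in Z$, whose weight at $r'$ is less than $\lambda w_z$. By Dickson's lemma, applied to intersections with $\Gamma_1\cup\dots\cup\Gamma_{m+2}$, these discs can be taken from a finite list. So a single disc $\Delta$ and a single $z_0\in Z$ serve for a sequence $r'\downarrow r$.

By Lemma 3, applied at time $r$, we may take $\Delta$ to be normal. This increases none of its weights. By continuity $|\Delta|_r\le\lambda w_{z_0}$, so $\Delta$ is minimal at time $r$.

For $r'$ in the sequence, (8) applied to the piece curves of $\Delta$ gives
$$\sum_iN_{r'}(d_i)\le|\Delta|_{r'}<\lambda w_{z_0}=N(fz_0)\le\sum_iN(d_i).$$
Since $N_{r+1}\le N_{r'}$, some piece curve $d$ of $\Delta$ has $N_{r+1}(d)<N(d)$.

By (6) and monotonicity, every $c\in\mathcal K$ satisfies
$$(1-q)N_0(c)+\frac q\lambda N(fc)\le N_{r+1}(c)\le N(c)\le N_0(c).$$
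It follows that
$$N(fc)\le\lambda N(c),\quad\text{and equality forces } N_{r+1}(c)=N(c)=N_0(c).\tag{9}$$
Call $c$ *strict* if $N(fc)<\lambda N(c)$. The curve $d$ is strict.

We also have $N(z)=w_z$ on $Z$. Indeed, $N(z)\le w_z$ by $(*)$, while
$$\lambda w_z=N(fz)\le\sum_{z'}M_{zz'}N(z')\le\sum_{z'}M_{zz'}w_{z'}=\lambda w_z,$$
and the block of $Z$ has no zero column. In particular, no curve of $Z$ is strict.

**Step 3: closing up the system.** Start with $A=A_0\cup\Delta$. It has two properties:

- $A$ is a union of disjoint normal discs, all minimal at time $r$;
- every curve of $\partial A$ is isotopic to a piece curve of $A$.

The second holds because the block of $Z$ has no zero column.

Suppose some piece curve $c$ is not isotopic to a curve of $\partial A$. The piece curves of $A$ are pairwise disjoint, so the second property lets us isotope $c$ off $\partial A$. By Lemmas 2 and 3, $c$ bounds a minimal normal disc disjoint from $A$. Add this disc to $A$. Both properties persist.

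The number of isotopy classes in $\partial A$ is bounded, so this process stops. Let $F$ consist of $Z$ and the added curves. Every piece curve of $A$ is now isotopic to a member of $F$.

**Step 4: the matrix.** Put $v=N|_F>0$. We choose rows $M'_c$ with $f(c)\prec M'_c$ and $M'_c\cdot v\le\lambda v_c$, as follows.

- For $z\in Z\setminus\{z_0\}$, use the row $M_z$.
- For $z_0$, count the piece curves of $\Delta$. The inequality follows from (8).
- For a strict $c\in F$, count the piece curves of its disc in $A$. By (8), $M'_c\cdot v=N(fc)<\lambda v_c$.
- For any other $c\in F$, choose $a\in\mathbb N^E$ with $c\prec a$ and $a\cdot w=N_0(c)$. Then $f(c)\prec aM$, and (9) gives
$$\lambda\,a\cdot w=N(fc)\le N_0(fc)\le aMw\le\lambda\,a\cdot w.$$
Since $Mw<\lambda w$ off $Z$, the vector $a$ is supported on $Z$. Hence $aM$ is nonzero and supported on $Z$. Use it as the row of $c$.

Every curve of the last kind leads to $Z$. Every curve of $Z$ leads to $z_0$, since a shortest path to $z_0$ does not use the row of $z_0$. Finally, $z_0$ leads to the strict curve $d$. By (M1), $\operatorname{sp}(M')<\lambda$. ∎

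## 5. Proof of Theorem A

The *complexity* of $H$ is the sum of $2\cdot\text{genus}-1$ over its components.

**Lemma 6.** *Let $(Z,M_Z)$ be an invariant system that is not complete. After an isotopy, $f$ preserves a nonempty union of handlebodies $J\subset\operatorname{int}H$ of smaller complexity, whose boundary is a closed reducing surface. We have $\rho(f|J)\le\rho(f)$. Every complete invariant system $(E_J,M_J)$ for $f|J$ gives a complete invariant system $Z\sqcup E_J$ for $f$, with matrix*
$$\begin{pmatrix}M_Z&0\\ P&M_J\end{pmatrix}\tag{10}$$
*for some nonnegative integer matrix $P$.*

*Proof.* Let $Q$ be the compression body obtained from a regular neighbourhood of $S$ and discs bounded by $Z$ by filling in the complementary balls. Let $J$ be the closure of $H\setminus Q$. It is a nonempty union of handlebodies of positive genus, and compression lowers complexity.

On each component of $S$, the kernel $K$ of $\pi_1S\to\pi_1Q$ is normally generated by the curves of $Z$ there. Invariance gives $f(K)\subset K$. A power of $f$ preserves every component, and the fundamental groups of the components of $Q$ are Hopfian. So $f(K)=K$.

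Thus the curves $f(Z)$ bound disjoint discs in $Q$ and normally generate $K$. These discs therefore cut $Q$ into balls and a collar of $\partial J$. Disc systems in $H$ with the same boundary are isotopic, so $f(Q)$ is isotopic to $Q$. We may assume $f(J)=J$.

Move a complete system $E_J$ off the scars of the discs of $Z$, and regard it as lying in $S$. Then $Z\sqcup E_J$ is complete. A relation $f(e)\prec(M_J)_e$ in $\partial J$ holds in $\pi_1Q$. It therefore holds in $\pi_1S$ up to a product of conjugates of curves of $Z$ and their inverses. This gives (10).

For a component $T$ of $\partial J$, the group $\pi_1T$ is a free factor of the fundamental group of its component of $Q$. There is a retraction onto it that kills the other components of $\partial J$. The composite $\pi_1S\to\pi_1T$ kills $Z$ and the curves of $E_J$ outside $T$. It preserves the curves of $E_J$ in $T$ up to conjugacy. It takes $f^n(e)$ to a conjugate of $(f|J)^n(e)$ whenever the latter lies in $T$. Hence $a_n(E_J)$, computed in $J$, is at most $a_n(Z\sqcup E_J)$, computed in $H$. ∎

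*Proof of Theorem A(1).* By (3), (4) and Lemma 4, it suffices to find a complete invariant system with spectral radius at most $\rho$. We induct on complexity.

Let $\lambda$ be the least spectral radius of any invariant system, complete or not. Choose $(Z,M_Z)$ attaining it with $|Z|$ least. Then $M_Z$ is irreducible. By Lemma 6 and induction, $Z$ extends to a complete invariant system $(E,\widetilde M)$ of the form (10), with $\operatorname{sp}(M_J)\le\rho$. If $Z$ is already complete, the lower blocks are absent. If $\lambda\le\rho$, we are done.

Suppose $\lambda>\rho$. Let $w_Z$ be a Perron–Frobenius vector of $M_Z$, and put
$$w_J=(\lambda-M_J)^{-1}(Pw_Z+\mathbf 1).$$
Then $w=(w_Z,w_J)$ is positive and $\widetilde Mw\le\lambda w$, strictly off $Z$. Lemma 4 gives an admissible $h$ whose matrix satisfies
$$(Mw)_e=\operatorname{Area}_w(fe)\le(\widetilde Mw)_e.$$

Let $Z'$ be a closed stratum of $M$. Its spectral radius is at least $\lambda$, by the choice of $\lambda$. By (M1), it equals $\lambda$, and $Mw=\lambda w$ on $Z'$. So $Z'\subset Z$, and the choice of $Z$ gives $Z'=Z$. Proposition 5 now produces an invariant system with spectral radius less than $\lambda$, a contradiction. ∎

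*Proof of Theorem A(2).* If (1) holds, then $\lambda^nw_e\le a_n(E)\max w$ for $e\in B$. So $\lambda\le\rho$, and the representative is efficient.

Conversely, suppose it is efficient. By part (1), $\lambda=\rho$. We use a limit construction in the style of Patterson measures. For $t>\rho$ put
$$P_t(c)=\sum_{n\ge0}t^{-n}\operatorname{Area}(f^nc),\qquad m_t=\max_{e\in E}P_t(e).$$
By (2), $m_t\to\infty$ as $t\downarrow\rho$. The functions $P_t/m_t$ are subadditive on products of conjugates, and so are bounded by $\operatorname{Area}$. Since $\mathcal K$ is countable, they converge pointwise along some sequence $t\downarrow\rho$. The limit $N$ is subadditive, and $\max_EN=1$. The identity $P_t(fc)=t\,(P_t(c)-\operatorname{Area}(c))$ gives $N(fc)=\rho N(c)$.

Put $w=N|_E$. For all $e$ and $n$,
$$\rho^nw_e=N(f^ne)\le\operatorname{Area}_w(f^ne)\le(M^nw)_e.\tag{11}$$
Choose a stratum $B$ with $w_B\ne0$ such that $w$ vanishes on every other stratum to which $B$ leads. Then $(M^nw)_B=M_B^nw_B$. So $M_Bw_B\ge\rho w_B$, while $\operatorname{sp}(M_B)\le\rho$. Pairing with a positive left eigenvector of $M_B$ gives $M_Bw_B=\rho w_B$. Hence $w_B>0$, and equality holds throughout (11) for $e\in B$. ∎

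**Remark 7 (comparison with [C2]).** If $f$ is irreducible, Lemma 6 shows that every invariant system is complete. Realize the system $Z$ chosen in the proof of part (1), using Lemma 4 and (4). The resulting efficient representative has irreducible matrix, because $|Z|$ is least. So our $\lambda_{\min}$ is the one in [O, C2].

Now let $M$ be irreducible with Perron–Frobenius vector $w$, and extend $h$ to the open handlebody as in [O]. Every compact disc in a leaf lies in some $h^{-n}(D)$, where $D$ is a dual disc of a handle $e$. The transverse measure of $h^{-n}(D)$ is $\lambda^nw_e$. A tightening disc in the sense of [C2] is transverse to the handles of some $h^m(H)$. Substituting it into $h^{-n}(D)$, for large $n$, gives $\operatorname{Area}_w(f^{n+m}e)<\lambda^{n+m}w_e$. Conversely, if (1) fails, Lemma 1 gives a tightening disc. So Theorem A contains the main theorem of [C2].

## 6. Proof of Theorem B

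From now on $H$ is connected. Theorem A and Lemma 4 give an inward representative of entropy $\log\rho$.

For the lower bound we use Yomdin's theorem [Y]: for a $C^\infty$ self-map of a closed manifold, the exponential growth rate of the lengths of the iterates of a smooth arc is at most the entropy. A similar use of it, for solid tori, appears in [MS].

Let $h$ be any inward representative. Choose a smooth map $\pi$ from the double of $H$ to $H$ that is the identity on $h(H)$. The self-map $h\pi$ of the double has image in $h(H)$ and agrees with $h$ there. So it has the same entropy as $h$, and
$$\limsup_{n\to\infty}\tfrac1n\log\operatorname{length}(h^n\Gamma)\le\operatorname{ent}(h).$$
By the coarea formula, each 1-handle has a dual disc transverse to $h^n\Gamma$ and meeting it in at most $C\operatorname{length}(h^n\Gamma)$ points, where $C$ is independent of $n$. By (5), $a_n(E)\le C\operatorname{length}(h^n\Gamma)$. Hence $\log\rho\le\operatorname{ent}(h)$.

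For the last assertion, write the given diffeomorphism as $\varphi=f^{-1}|S$. Choose standard generators $x_i,y_i$ of $\pi_1S$ such that the $y_i$ form a complete system. Deleting the $y$-letters from a word that is trivial in $\pi_1H$ leaves a freely trivial word. So area is at most word length. Entropy is at least the exponential growth rate of the induced map on the fundamental group [B]. Hence
$$\log\rho\le\operatorname{ent}(\varphi^{-1})=\operatorname{ent}(\varphi).$$

Take $h$ of entropy $\log\rho$. By isotopy extension, it extends to a diffeomorphism of $H\cup(S\times[0,\infty))$ that equals $(x,t)\mapsto(\varphi(x),t-1)$ for $t\ge1$. Compactify using the coordinate $e^{-t}$. We obtain a diffeomorphism of a copy of $H$ with boundary map $\varphi$. Every interior orbit eventually enters the original $H$. So the entropy is $\max\{\operatorname{ent}(\varphi),\log\rho\}=\operatorname{ent}(\varphi)$. ∎

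## 7. Proof of Theorem C

We prove the criterion for every complete invariant system $(E,M)$, with $\lambda=\operatorname{sp}(M)$. If $\lambda=\rho$, then $a_n(E)\ge\lambda^n$ by (2).

Suppose $\lambda>\rho$. Recall that every invariant system is complete. Choose a smallest $Z\subset E$ that is invariant with some matrix of spectral radius at most $\lambda$. Every such matrix on $Z$ is irreducible.

We claim that $Z$ lies in an invariant system $F$ with spectral radius less than $\lambda$. If $Z$ itself has such a matrix, take $F=Z$. Otherwise apply Lemma 4 to $Z$, with $w$ a Perron–Frobenius vector of a matrix of spectral radius $\lambda$. By (M1), the resulting incidence matrix also has $w$ as a $\lambda$-eigenvector. Proposition 5 then gives $F$.

Remove parallel curves from $F$ and pass to a closed stratum. We get a complete system $F'$ with at most $k$ curves and an irreducible matrix of spectral radius $\lambda'<\lambda$.

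A meridian disjoint from a complete system of at most $k$ curves lies in a sphere with at most $2k$ holes. So it has area at most $k$ with respect to that system. Up to isotopy, $Z$ is disjoint from $E$ and also from $F'$. With (M2), this gives
$$a_n(E)\le k^2a_n(Z)\le k^4a_n(F')\le k^4\lambda^k(\lambda')^n.$$

The number $\lambda-\lambda'$ is a nonzero algebraic integer of degree at most $k^2$, and its conjugates have modulus at most $2\lambda$. Hence $\lambda-\lambda'\ge(2\lambda)^{1-k^2}$. For $n\ge k(2\lambda)^{k^2+1}$ we get
$$(\lambda'/\lambda)^n\le\exp\!\big(-2n(2\lambda)^{-k^2}\big)\le e^{-4k\lambda}<k^{-4}\lambda^{-k}.$$
So $a_n(E)<\lambda^n$, which proves the criterion. If $M$ is irreducible, applying (1) to an index of largest weight gives $a_n(E)\ge\lambda^n$. Together with Theorem A, this proves the second assertion.

For the algorithm, let $f$ be given by its action on $\pi_1S$. The relation $c\prec a$ asks whether one of finitely many equations $c=\prod x_ie_i^{\pm1}x_i^{-1}$ is solvable in $\pi_1S$. Solvability of equations in a torsion-free hyperbolic group is decidable [RS]. We can therefore enumerate the complete invariant systems and compute each $a_n(E)$. Apply the criterion to each system in turn. By Theorem A one of them passes, and its spectral radius is $\lambda_{\min}(f)$. ∎

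## 8. Proof of Theorem D

Choose an efficient $h$ on a system $E$ without parallel curves. Let $T$ be the universal cover of $\Gamma$, and let $\widetilde S$ be the boundary of the universal cover of $H$. We identify the edges of $T$ with the lifts of the curves of $E$. These lifts cut the planar surface $\widetilde S$ into spheres with at most $V=2|E|$ holes, one for each vertex of $T$.

**Lemma 8.** *Let $c$ be a meridian transverse to $E$, and let $\tilde c$ be a lift to $\widetilde S$.*

1. *If $\tilde c$ crosses exactly $p$ distinct edges of $T$, then $\operatorname{Area}(c)\le V(p+1)$.*
2. *Suppose $\tilde c$ lies in the normal closure in $\pi_1\widetilde S$ of a finite edge set $\Sigma$. Then there is an edge set $\Sigma'$ with $|\Sigma'|\le7|\Sigma|$ such that $\operatorname{Area}(c)\le V(i+1)$, where $i$ is the total number of crossings of $\tilde c$ with $\Sigma'$.*

*Proof.* (1) The curve $\tilde c$ lies in a compact planar surface bounded by at most $V(p+1)$ lifts of curves of $E$. It is a product of conjugates of those on one side of it.

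(2) Let $T_0$ be the smallest subtree containing $\Sigma$. Form $\Sigma'$ by adding to $\Sigma$ every edge of $T_0$ at a vertex of valence at least three in $T_0$. The tree $T_0$ has at most $2|\Sigma|$ leaves, so $|\Sigma'|\le7|\Sigma|$. Each component of $\widetilde S$ cut along $\Sigma'$ has at most $V$ boundary curves.

Attach 2-handles to $\widetilde S\times I$ along $\Sigma'$. By Dehn's lemma, $\tilde c$ bounds an embedded disc in the result. We may assume it meets the discs bounded by $\Sigma'$ only in arcs. These arcs cut it into $i/2+1$ polygons. Mark a point, off the arcs, in each disc bounded by $\Sigma'$.

Each polygon lies in a product $\widehat P\times I$, where $\widehat P$ is a component of $\widetilde S$ cut along $\Sigma'$ and capped off. Its boundary is a null-homotopic simple curve in $\widehat P$. So it bounds a disc in $\widehat P$, which contains at most $V$ marked points. These discs assemble into a null-homotopy of $\tilde c$ in $\widetilde S$ with discs attached along $\Sigma'$. It passes over marked points at most $V(i/2+1)$ times, which bounds the area. ∎

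Collapsing the handles turns $h$ into a map $\Gamma\to\Gamma$ representing $f_*^{-1}$. Its $n$-th iterate takes the edge $e'$ to an unreduced path crossing $e$ exactly $(M^n)_{ee'}$ times. Hence $\mu\le\operatorname{sp}(M)=\rho$.

**Lemma 9.** *Suppose $\mu<\rho$. For each $e\in E$, a lift of $f^n(e)$ lies in the normal closure of a set of $o(\rho^n)$ edges of $T$.*

*Proof.* Lift the graph map to $G:T\to T$, equivariant for an automorphism $\phi$ of $\pi_1H$. Fix $\mu_1\in(\mu,\rho)$.

For a vertex $x$ there are $a\ge0$, $p\ge1$ and $\gamma\in\pi_1H$ with $G^{a+p}x=\gamma G^ax$. Then $G^{n+p}x=\phi^{n-a}(\gamma)G^nx$ for $n\ge a$. Multiplying these group elements shows that $G^nx$ lies within distance $O(\mu_1^n)$ of a base vertex. So the endpoints of the path $G^n(\tilde e')$ are $O(\mu_1^n)$ apart, for every edge $\tilde e'$.

Let $(L_n)_{ee'}$ be the number of distinct lifts of $e$ crossed by $G^n(\tilde e')$. Then $L_n\le M^n$ and $L_{m+n}\le L_mL_n$. An edge crossed exactly once lies on the geodesic between the endpoints of the path. Therefore
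$$(L_n)_{ee'}\le\tfrac12(M^n)_{ee'}+O(\mu_1^n).$$

On a stratum $B$ of spectral radius $\rho$, the nonzero entries of $M_B^n$ are at least a positive constant times $\rho^n$. So $(L_n)_B\le\frac23M_B^n$ for large $n$. The other strata have spectral radius less than $\rho$. Thus $\operatorname{sp}(L_n)<\rho^n$ for some $n$, and submultiplicativity gives $\|L_n\|=o(\rho^n)$.

A lifted dual disc of $\tilde e$ meets the image of the corresponding lift of $h^n$ in images of dual discs. They come from those edges $\tilde e'$ for which $G^n(\tilde e')$ crosses $\tilde e$. So a lift of $f^n(e)$ lies in the normal closure of these edges. By equivariance, their number is $\sum_{e'}(L_n)_{ee'}$. ∎

*Proof of Theorem D.* Write $\lambda=\lambda_\partial$. By [PP, Theorem 4.1], $f|S$ has a filling invariant train track $\tau$ whose incidence matrix is primitive with spectral radius $\lambda$. Let $\psi:\tau\to\tau$ be the carrying map, homotoped to take branches to edge paths.

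An *$n$-block* is a path $\psi^n(b)$, where $b$ is a branch. For an edge path $\beta$, let $\ell(\beta)$ be its number of steps. Let $R(\beta)$ be the number of distinct branches in a lift of $\beta$ to $\widetilde S$. All $n$-blocks have length comparable to $\lambda^n$.

Let $r_n$ be the largest value of $R/\ell$ on $n$-blocks. Since $R$ is subadditive, $r_n$ decreases to a limit $r$. By primitivity there are $p$ and $\theta>0$ such that every $n$-block $\beta$ occupies at least a fraction $\theta$ of every $(n+p)$-block. Hence
$$r_{n+p}\le(1-\theta)r_n+\theta R(\beta)/\ell(\beta).$$
It follows that $R/\ell\to r$ uniformly on $n$-blocks.

Each $e\in E$ is homotopic to an edge loop in $\tau$. So $f^n(e)$ is homotopic to a loop $\gamma_{e,n}$ made of boundedly many $n$-blocks or their reverses.

Take $E$ and $f^n(e)$ geodesic in a hyperbolic metric on $S$, and take $\tau$ transverse to $E$. A lift of $f^n(e)$ then crosses each lifted curve of $E$ no more often than the corresponding lift of $\gamma_{e,n}$ does. Each lifted branch has boundedly many crossings with lifted curves of $E$, and conversely. Lemma 8(1) therefore gives, for a constant $C$,
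$$\rho^n\le a_n(E)\le Cr_n\lambda^n.\tag{12}$$
Thus $\mu\le\rho\le\lambda$. In particular, $\mu=\lambda$ implies $\rho=\lambda$.

Suppose now that $\mu<\rho=\lambda$. By (12), $r>0$. For each large $n$, choose $e$ with $\operatorname{Area}(f^ne)\ge\lambda^n$. By Lemmas 9 and 8(2), there is a set $\Theta_n$ of $o(\lambda^n)$ lifted branches in which a lift of $\gamma_{e,n}$ makes at least a constant times $\lambda^n$ steps. So some lifted $n$-block $\beta_n$ makes at least $\varepsilon\,\ell(\beta_n)$ steps in $\Theta_n$, with $\varepsilon>0$ independent of $n$.

Fix $m$ and cut $\beta_n$ into $m$-blocks. Those meeting $\Theta_n$ account for at least a fraction $\varepsilon$ of its length. They lie within bounded distance of $\Theta_n$, so together they cover only $o(\lambda^n)$ branches. Hence
$$R(\beta_n)\le o(\lambda^n)+(1-\varepsilon)\,r_m\,\ell(\beta_n).$$
Divide by $\ell(\beta_n)$, let $n\to\infty$, and then let $m\to\infty$. We get $r\le(1-\varepsilon)r$, contradicting $r>0$. So $\rho=\lambda$ forces $\mu=\lambda$.

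Finally let $g=2$, and suppose $\mu=\lambda$. In rank two, $\mu$ is the spectral radius of $A^{-1}$, where $A\in GL_2(\mathbb Z)$ is the action of $f$ on $H_1(H)$. The matrices $A$ and $A^{-1}$ have the same spectral radius. By duality, the eigenvalues of $f$ on $H_1(S)$ are those of $A$ together with those of $A^{-1}$. So two of them, counted with multiplicity, have modulus $\lambda$.

However, a pseudo-Anosov map whose homological spectral radius equals its dilatation has orientable foliations [BB, Lemma 4.3]. It then has only one eigenvalue of that modulus, and that eigenvalue is simple [M, Theorem 5.3]. This contradiction completes the proof. ∎
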